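# Locally nilpotent derivations of trinomial algebras: classification, Makar-Limanov invariant and flexibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasikov and Rassolov described the torus-homogeneous locally nilpotent derivations of trinomial algebras. In Type 2 they gave formulas and kernels for a single relation. We give one formula, with kernels, for any number of relations, and then pass to non-homogeneous derivations. For every non-rigid trinomial variety without free variables we compute the Makar-Limanov invariant, decide flexibility, find the orbits of the group generated by connected algebraic groups of automorphisms, and prove that the cylinder is flexible. The Makar-Limanov invariant can be strictly smaller than the common kernel of the homogeneous derivations. Finally, we show that every trinomial variety is either stably rigid or stably flexible.

## 1. Setting and results

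The field $k$ is algebraically closed of characteristic zero. LND means locally nilpotent derivation. The Makar-Limanov invariant $\mathrm{ML}(A)$ is the common kernel of all LNDs of $A$, and $A$ is *rigid* if $\mathrm{ML}(A)=A$. The groups $\mathrm{SAut}$ and $\mathrm{Aut}_{\rm alg}$ are generated by the $\mathbb G_a$-subgroups and by the connected algebraic subgroups of $\mathrm{Aut}$, respectively. A variety is *flexible* if $\mathrm{SAut}$ is transitive on its smooth locus.

Fix $r\ge2$ and pairwise linearly independent $a_0,\dots,a_r\in k^2$, and put $\Delta_{ij}=\det(a_i,a_j)$. Let $M_0,\dots,M_r$ be monomials in disjoint sets of variables, called *blocks*. Either $M_0=1$ and the others are nonconstant (Type 1), or all are nonconstant (Type 2). Put
$$R=k[\text{block variables}]\Big/\Big(\sum c_iM_i:\ \sum c_ia_i=0\Big),\qquad X=\operatorname{Spec}R,$$
$$R_d=R[S_1,\dots,S_d],\qquad X_d=X\times\mathbb A^d .$$
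The $R_d$ are the *trinomial algebras*. They are normal domains and complete intersections [HW]. Let $\mathbb H$ be the group of scalings of the variables that multiply all $M_i$ by a common scalar, and let $\mathbb T=\mathbb H^\circ$.

A *selection* $C=(x_i)$ consists of one variable from each nonempty block. Write $e_i$ for the exponent of $x_i$, and $M_i'=\partial M_i/\partial x_i$. Let $B_C$ be the polynomial ring in all other variables, including the $S_j$. Call $C$ *admissible* if:

* in Type 1, at most one $e_i$ exceeds $1$;
* in Type 2, either at most two $e_i$ exceed $1$, or exactly three do and, for two of these indices, $e_i=2$ and $M_i$ is a square.

### Previous results

* Evdokimova, Gaifullin and Shafarevich [EGS] proved that $X$ is non-rigid if and only if an admissible selection exists.
* Krasikov and Rassolov [KR] proved that in Type 1 every $\mathbb T$-homogeneous LND is a kernel multiple of some $\partial/\partial S_j$ or of the LND
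$$\delta_C(B_C)=0,\qquad \delta_C(x_i)=\Delta_{0i}\prod_{l\ne0,i}M_l'\qquad(C\text{ admissible}).$$
In Type 2 they counted the equivalence classes and gave formulas and kernels for $r=2$. They indicate how to extend the formulas to $r>2$. They also computed $\mathrm{ML}$ in the semirigid case.
* Gaifullin [G] listed five flexible families of trinomial hypersurfaces and computed $\mathrm{ML}$ for some others, including those with exactly one variable of exponent one. Sufficient conditions for flexibility when $r>2$ are in [IV, FP].
* Gaifullin and Petrov [GP] proved that $\mathrm{SAut}(X\times\mathbb A^1)$ has an open orbit when $X$ is non-rigid.
* Gaifullin and Shirinkin [GS] found the $\mathrm{Aut}_{\rm alg}$-orbits for special hypersurfaces. They conjectured that the singular orbits of any trinomial hypersurface are $\mathbb T$-orbits.

### New results

In Type 2, for a selection $C$ and a polynomial $f$, define
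$$\delta_{C,f}(B_C)=0,\qquad \delta_{C,f}(x_i)=\sum_{j\ne i}\Delta_{ji}\frac{\partial f}{\partial x_j}\prod_{l\ne i,j}M_l'. \tag{1}$$
Then $\delta_{C,f}(M_i)$ is linear in $a_i$, so (1) defines a derivation of $R_d$. Call it *basic* if, after renumbering the blocks, one of the following holds. Here the $N_i$ denote monomials.

* **(I)** $e_i=1$ for $i\ge2$, and $f=x_0$.
* **(II)** $e_i=1$ for $i\ge2$, $M_0=N_0^{e_0}$, $M_1=N_1^{e_0}$, and $f=N_0-\lambda N_1$ with $\lambda\in k^*$ is not proportional to any $M_i$.
* **(III)** $e_0=e_1=2\le e_2$, $e_i=1$ for $i\ge3$, $M_0=N_0^2$, $M_1=N_1^2$, and $f$ is one of the two linear factors of $M_2$, viewed as a quadratic form in $N_0,N_1$.
* **(IV)** $e_i=2$ and $M_i=N_i^2$ for $i\le2$, $e_i=1$ for $i\ge3$, and $f=\sum_{i\le2}\lambda_iN_i$, with $\lambda_i\in k^*$, defines a tangent to the conic $\Delta_{12}N_0^2+\Delta_{20}N_1^2+\Delta_{01}N_2^2=0$.

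In Type 1 the basic derivations are the $\delta_C$.

**Theorem A.** *In Type 2, for any $r$, each basic $\delta_{C,f}$ is a $\mathbb T$-homogeneous LND with kernel $B_C[f]$. It kills $x_i$ only if $f=x_i$. Every $\mathbb T$-homogeneous LND of $R_d$ is either a kernel multiple of some $\partial/\partial S_j$, or equals $c\,b\,f^n\delta_{C,f}$ with $\delta_{C,f}$ basic, $c\in k$, $b$ a monomial in $B_C$, and $n\ge0$.*

Call a block variable *active* if it belongs to an admissible selection, and *passive* otherwise. Call it *frozen* if it is passive and its block has exactly one active variable.

**Theorem B.** *Let $X$ be non-rigid. Let $\mathcal F$ be the set of frozen variables if $d=0$, and let $\mathcal F=\varnothing$ if $d\ge1$.*

1. *The common kernel of the $\mathbb T$-homogeneous LNDs of $R_d$ is generated by the passive variables, whereas $\mathrm{ML}(R_d)=k[\mathcal F]$.*
2. *The smooth points of $X_d$ at which the variables in $\mathcal F$ take prescribed nonzero values form one $\mathrm{SAut}$-orbit. Hence $X$ is flexible if and only if it has no frozen variable, and $X\times\mathbb A^1$ is always flexible.*
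3. *The smooth $\mathrm{Aut}_{\rm alg}(X)$-orbits are the connected components of the sets of smooth points where exactly a prescribed subset of the frozen variables vanishes. The singular orbits are $\mathbb T$-orbits. The last assertion also holds for rigid $X$.*

Part 3 proves the conjecture from [GS] stated above. By parts 1 and 2, the hypersurface $x_1x_2y^2+z^3+w^5=0$ is flexible, although every homogeneous LND kills $y$.

Let $m_i$ be the least exponent in $M_i$, with $m_0=\infty$ in Type 1. Put $\theta(X)=\sum_i(1-1/m_i)$.

**Theorem C.** *If $\theta(X)\ge2$, then $\mathrm{ML}(R_d)=R$ for all $d$. If $\theta(X)<2$, then $X_d$ is flexible for all large $d$. For example, the product of the rigid surface $x^2+y^3+z^5=0$ with $\mathbb A^3$ is flexible.*

Theorem A completes the classification in [KR] and uses their reduction to surfaces. The principal new results are Theorem B and the flexibility assertion of Theorem C. The first assertion of Theorem C is a standard Mason–Stothers argument. A smooth rigid surface that is not stably rigid was constructed by Dubouloz [D].

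One case remains open. For rigid $X$ with $\theta(X)<2$, we do not determine $\mathrm{ML}(R_d)$ for small $d\ge2$.

## 2. Preliminaries

We use the following standard facts about a nonzero LND $D$ of an affine domain; see [F].

* The kernel is factorially closed, and $t\mid Dt$ implies $Dt=0$.
* Inverting the nonzero elements of $\ker D$ gives a polynomial ring $K[z]$, where $K=\operatorname{Frac}\ker D$. LNDs with the same kernel are proportional over $K$.
* For a $\mathbb Z^n$-grading, some nonzero homogeneous component of $D$ is an LND.

For a $\mathbb Z$-grading, the lowest component of a locally finite derivation is an LND if its degree is negative; see [GS, §2.1]. Orbits of a group generated by connected algebraic groups are locally closed [AFKKZ, Proposition 1.3].

Let $\mathcal N=\{M_0=\dots=M_r=0\}$. It has codimension two in Type 2 and is empty in Type 1. Outside $\mathcal N$, at most one $M_i$ vanishes. For a set $J$ of block variables, let $\Sigma_J\subset X_d$ be the set where the vanishing block variables are exactly those of $J$.

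**Lemma 1.**

*(a) A point is singular if and only if at least three of the ambient differentials $dM_i$ vanish there. Such points lie in $\mathcal N$.*

*(b) If $J\neq\varnothing$, then $\mathbb H$ together with the translations of $\mathbb A^d$ acts transitively on $\Sigma_J$.*

*(c) Let $J$ be a nonempty subset of block $i$. Then $(J)$ is the ideal of $\overline{\Sigma_J}$, and variables outside $J$ are nonzerodivisors modulo $(J)$. For a polynomial not involving block $i$, membership in $(J)$ does not depend on $J$.*

*Proof.* (a) This is the Jacobian criterion. A nonzero relation $\sum c_ia_i=0$ can be supported on a set of indices exactly when that set has at least three elements.

(b) Scale the nonzero block coordinates of one point to those of another. The nonvanishing monomials are multiplied by a common scalar. Choose the scalings of the variables in $J$ so that the other monomials are multiplied by it too.

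(c) The ring $R_d/(J)$ is a polynomial ring over $R_d/(\text{block }i)$. The latter is defined by $r-1$ binomials prescribing nonzero ratios between the other $r$ monomials. It is smooth of codimension $r-1$ where these monomials are nonzero. Their common zero set has codimension $r$ or is empty. So we have a reduced complete intersection with no component in that zero set, and the assertions follow. ∎

## 3. Proof of Theorem A

For a selection $C$, put $K=\operatorname{Frac}B_C$ and $\bar R=R_d\otimes_{B_C}\bar K$. This is a two-dimensional trinomial algebra over $\bar K$ with monomials $x_i^{e_i}$, and it contains $R_d$. A one-parameter subgroup of $\mathbb T$ grades it, with $\deg K=0$ and $\deg x_i$ positive and proportional to $1/e_i$. Since $\mathbb T$ maps onto the diagonal torus of $\operatorname{Spec}B_C$, the $\mathbb T$-semi-invariants in $K$ are scalar multiples of Laurent monomials.

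**Step 1: basic derivations are LNDs.** Let $\delta=\delta_{C,f}$ be basic. The element $f$ is $\mathbb T$-homogeneous, so by (1) $\delta$ is too.

In cases I and II we have $\bar R=\bar K[x_0,x_1]=\bar K[f,x_1]$, and $\delta$ is a nonzero constant times $\partial/\partial x_1$ in the latter coordinates.

In cases III and IV, a linear change of $x_0,x_1,x_2$ gives $\bar R=\bar K[U,V,z]/(UV-z^{e_2})$ with $U=f$. Formula (1) is a constant times the Jacobian derivation of $f$ and the relation. So $\delta$ is a nonzero constant times $U\partial_z+e_2z^{e_2-1}\partial_V$.

In all cases $\delta$ is an LND, its kernel in $\bar R$ is $\bar K[f]$, and
$$\delta(\bar R)\not\subset f\bar R. \tag{2}$$

Suppose $\delta x_i=0$. Then $x_i\in\bar Kf^n$ for some $n$, and $n=1$ because $x_i\bar R$ is radical by Lemma 1(c). In case I this gives $i=0$. In case II it forces $i\ge2$, $e_0=1$ and $f\in kM_i$, which was excluded. In cases III and IV it is impossible: $x_0,x_1,x_2$ are linearly independent, and $\deg x_i=2\deg f$ for $i\ge3$.

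**Step 2: denominators.** *Let $b$ be a Laurent monomial in the variables of $B_C$ and let $n\ge0$. If $bf^n\delta$ preserves $R_d$, then $b\in B_C$.*

Suppose a variable $t$ has negative exponent in $b$. Clearly $t$ is not an $S_j$, so it lies in some block $i$. By Lemma 1(c), $f^n\delta(x_j)\in(t)$ for all $j$.

If $f=x_i$, we are in case I with $i=0$. Then $f^n\delta(x_1)$ is a nonzero scalar times a monomial not involving $t$, a contradiction.

Otherwise let $\tilde f$ be $f$ with its summand from block $i$, if any, deleted. Then $f\equiv\tilde f$ modulo $t$ and modulo $x_i$, and $\tilde f^n\delta(x_i)$ does not involve block $i$. Lemma 1(c) gives $x_i\mid f^n\delta(x_i)\ne0$. This is impossible for the LND $f^n\delta$.

The homogeneous elements of $\ker\delta=R_d\cap K[f]$ are scalar multiples of elements $bf^n$. Step 2 therefore gives $\ker\delta=B_C[f]$.

**Step 3: reduction to a surface.** Let $D\ne0$ be a $\mathbb T$-homogeneous LND. If its degree in $S_j$ is negative, it kills all other variables and is a kernel multiple of $\partial/\partial S_j$. Otherwise $S_j\mid DS_j$, so $DS_j=0$. Assume the latter for all $j$.

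Let $t,t'$ be variables in one block, with exponents $l,l'$. Use the grading with $\deg t=l'$, $\deg t'=-l$ and all other degrees zero. According to the sign of $\deg D$, we get $t\mid Dt$ or $t'\mid Dt'$. Hence $D(B_C)=0$ for some selection $C$.

Thus $D$ extends to a homogeneous LND of $\bar R$. By [EGS] applied to $\bar R$, after renumbering there are two cases.

*Case $e_i=1$ for $i\ge2$.* Here $\bar R=\bar K[x_0,x_1]$. By Rentschler's theorem [F], the kernel is generated by a coordinate $\varphi$, which we may take homogeneous. A coordinate has nonzero linear part. Up to scaling and exchanging $0$ and $1$, we get $\varphi=x_0+\beta x_1^n$.

*Case $(e_i)=(2,2,n,1,\dots,1)$ with $n\ge2$.* Here $\bar R=\bar K[s^n,t^n,st]=\bar K[s,t]^{\mu_n}$. The covering is étale off the origin, so $D$ lifts to a homogeneous $\mu_n$-invariant derivation of $\bar K[s,t]$. The lift is locally nilpotent by Vasconcelos' theorem on integral extensions [F]. Its kernel is generated by a $\mu_n$-semi-invariant linear form $w$, so the kernel in $\bar R$ is generated by $\varphi=w^n$. If $n>2$, then $\varphi$ is proportional to $s^n$ or $t^n$, the linear factors of $M_2$ as a form in $x_0,x_1$. If $n=2$, then $\varphi$ defines a tangent to the diagonal conic, and so involves at least two of $x_0,x_1,x_2$.

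**Step 4: descent.** If $\varphi=x_0$, we have case I. Otherwise, since kernels commute with flat base change, we can rescale $\varphi$ to a $\mathbb T$-homogeneous element of $R_d$. Its two or three coefficients lie in $K$. By linear independence, its summands are $\mathbb T$-semi-invariants of equal weight. They are therefore scalar multiples of Laurent monomials.

A Laurent monomial is $\mathbb T$-invariant exactly when it equals $\prod M_l^{q_l}$ with $q_l\in\mathbb Q$ and $\sum q_l=0$. Apply this to the ratio of a summand linear in $x_i$ to the summand containing $x_j$. Comparing exponents of the selected variables shows that this ratio is a scalar times $(M_i/M_j)^{1/e_i}$. In particular, $M_i$ and $M_j$ are $e_i$-th powers.

Hence $\varphi$ is proportional to an $f$ as in II, III or IV, with one exception. The exception is that $e_0=1$ and $\varphi$ is proportional to some $M_i$ with $i\ge2$. Then $\varphi\in\bar Kx_i$, which is case I after exchanging $0$ and $i$.

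So $D$ has the same kernel as a basic $\delta_{C,f}$. Then $D=h\delta_{C,f}$ for a semi-invariant $h\in K(f)$, that is, $h=cbf^n$ with $b$ a Laurent monomial and $n\in\mathbb Z$. By (2), $n\ge0$. By Step 2, $b\in B_C$. ∎

We record the consequences needed later. They hold in both types.

**Lemma 2.** *Let $C$ be admissible.*

*(a) Each $x_i$ is moved by some basic derivation with selection $C$. At any point of $\Sigma_\varnothing$, these derivations span the space $W_C$ of tangent vectors killing $B_C$.*

*(b) Replacing $x_i$ by a variable of least exponent in its block preserves admissibility.*

*(c) Suppose block $i$ contains a passive variable. Then $M_i$ is an $e_i$-th power, its active variables are those of exponent $e_i$, and every basic derivation with selection $C$ moves $x_i$.*

*Proof.* (a) In Type 1, $\dim W_C=1$ and the claim follows from the formula for $\delta_C$. In Type 2, $\dim W_C=2$. Take $f_1,f_2$ to be $x_0,x_1$ as in case I, or the two factors in case III. Then $\delta_{C,f_1}(f_2)=-\delta_{C,f_2}(f_1)$ is a nonzero scalar times a monomial, so the two derivations are independent on $\Sigma_\varnothing$. By Theorem A, at least one of them moves $x_i$.

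(b) This is immediate from the definition.

(c) If $e_i>1$, replacing $x_i$ can destroy admissibility only when $M_i$ is one of the two distinguished squares. So in every case $M_i$ is an $e_i$-th power and $e_i$ is its least exponent. Now (b) identifies the active variables. Finally, in case I all variables of block $0$ are active, so $f=x_i$ cannot occur. ∎

## 4. Derivations that move passive variables

The next lemma is the main construction. Its second case is a form of Danielewski's cylinder trick; compare [GP]. Its first case needs no free variable.

**Lemma 3.** *Let $K$ be any field of characteristic zero, and let $p\in K[z]$ be squarefree of degree $n\ge1$. Let $y^b=y_1^{b_1}\cdots y_m^{b_m}$ with $b_1\ge\dots\ge b_m\ge2$. Let $A$ be the quotient of $K[x,x',y_1,\dots,y_m,z]$ by one of the relations*
$$\text{(i)}\ \ xx'y^b=p(z),\qquad\qquad\text{(ii)}\ \ xy^b=p(z).$$
*Then $A$ has a $K$-linear LND $D$ with $Dy_j=0$ for $j\ge2$ and $Dy_1\notin(y_1,\dots,y_m)$.*

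*Proof.* Put $g=y_1\cdots y_m$ and $g_1=g/y_1$.

* In case (i), let $Q=K[u,v,z]/(uv-p(z))$ and $h=y^b/g$.
* In case (ii), let $Q=K[v,z]$, $u=p(z)$ and $h=y^b$.

Setting $x=u/h$ and $x'=v/g$ embeds $A$ in $Q[y^{\pm1}]$. Choose $\nu$ with $g\mid h\mid g^\nu$, and consider the ideals $I=(u,v)$ and $I'=(u,v^\nu)$ of $Q$. Then
$$A=Q[y][\,I/g,\ I'/h\,]. \tag{3}$$
With $L=K[z]/(p)$ we have $Q/I=L$ and $Q/I'=L[v]/(v^\nu)$. Over $\bar K$, the ideal $I$ defines points $P_\zeta$ indexed by the roots $\zeta$ of $p$.

**Step 1: new coordinates on $Q$.** We find a coordinate $U$ that separates the $P_\zeta$ and has nonzero derivative along the curve $u=0$ at each of them.

In case (ii), take $U=z+v$ and $Z=v$, so that $Q=K[U,Z]$.

In case (i), for $c\in K$ put
$$V=p(z+v)/v,\qquad Z=z+v+cV,\qquad U=p(Z)/V.$$
These elements come from two successive triangular automorphisms of $Q$. So they generate $Q$, with the single relation $UV=p(Z)$. We have
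$$U(P_\zeta)=p\big(\zeta+cp'(\zeta)\big)/p'(\zeta).$$
These polynomials in $c$ are nonzero and pairwise distinct. Indeed, equality for $\zeta$ and $\zeta'$ gives $p'(\zeta)=p'(\zeta')$ from the linear terms. It then gives $p(\zeta+t)=p(\zeta'+t)$ for all $t$, so $\zeta=\zeta'$. The derivative condition is open in $c$ and holds at $c=0$, where $U=v$. So a general $c$ works, and also makes every $U(P_\zeta)$ nonzero.

In both cases, let $q$ be the minimal polynomial of $U$ in $L$. In case (i) normalize it by $q(0)=1$. By the choice of $U$, the maps
$$K[U]/(q)\to Q/I,\qquad K[U]/(q^\nu)\to Q/I'$$
are isomorphisms, as one checks over $\bar K$. Hence $Z\equiv\phi(U)\pmod{I'}$ for some polynomial $\phi$. In case (i) we can take $\phi(0)=0$, by the Chinese remainder theorem.

Replace $Z$ by $Z-\phi(U)$, and in case (i) replace $V$ by $p(Z-\phi(U))/U$. The presentation of $Q$ is unchanged, and now $Z\in I'$. Since $Q/(Z,q(U)^j)=K[U]/(q^j)$, comparing dimensions gives
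$$I=(Z,q(U)),\qquad I'=(Z,q(U)^\nu).$$
By (3),
$$A=Q[y,s,w],\qquad s=q(U)/g,\qquad w=Z/h.$$
The polynomial ring $A/(y_1,\dots,y_m)=L[x,x']$ is generated over $L$ by $s,w$. So it is a polynomial ring in $s,w$. Moreover, $q'(U)$ is a unit of $L$.

**Step 2: case (ii).** The $m+2$ elements $s,y_2,\dots,y_m,w,U$ generate $\operatorname{Frac}A$, so they are algebraically independent. In these coordinates take $D=sg_1\,\partial/\partial U$. Then $Dy_1=q'(U)$, and $D$ is a triangular derivation of $A=K[y,s,w,U]$. It has the required properties.

**Step 3: case (i).** Put
$$\kappa=b_1-1,\qquad \rho=s^\kappa\prod_{j\ge2}y_j^{b_1-b_j}.$$
Then $\rho h=q(U)^\kappa$ and $\rho Z=wq(U)^\kappa$. Let $\tilde p(w,\rho)=\rho^np(w/\rho)$. Since $q(0)=1$,
$$\rho^nUV=\tilde p\big(wq(U)^\kappa,\rho\big)=\tilde p(w,\rho)+U\psi(U,w,\rho)$$
for some polynomial $\psi$. So $W=\rho^nV-\psi\in A$ satisfies $UW=\tilde p(w,\rho)$.

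The ring $A'=K[s^{\pm1},y,w,U,W]$ contains $Z=wh$, $UV=p(Z)$ and $\rho^nV$. In $A'$ the elements $U$ and $\rho$ are comaximal, because $\rho h\equiv1\pmod U$. Hence $V\in A'$ and $A'=A[1/s]$.

As in Step 2, the elements $s,y_2,\dots,y_m,w,U$ are independent generators of $\operatorname{Frac}A$. In particular $W\ne0$, so $s,y_2,\dots,y_m,w,W$ are independent generators too. In the latter coordinates let $\partial=sg_1W\,\partial/\partial w$. Then
$$\partial w=sg_1W,\qquad \partial U=sg_1\,\tilde p_w(w,\rho),\qquad \partial y_1=q'(U)\,\tilde p_w(w,\rho).$$
So $\partial$ is a triangular, hence locally nilpotent, derivation of $A[1/s]$. For large $j$, the derivation $D=s^j\partial$ is an LND of $A$. The image of $Dy_1$ in $L[s,w]$ is nonzero, because its coefficient of $w^{n-1}$ is $s^j$ times a unit. ∎

**Example.** On the threefold $(\alpha^2-\beta^2)y^2=z^2-1$ put
$$U=z+\alpha y,\qquad s=\beta^2y-2\alpha U,\qquad W=\beta^2U+2\alpha s.$$
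The equation becomes $U^2+ys=1$. The formulas
$$D\beta=sW,\qquad DU=2s\beta,\qquad Dy=-4\beta U,\qquad D\alpha=-\beta(UW+\beta^2)$$
define a derivation with $Ds=DW=0$. It is therefore locally nilpotent, and it moves the passive variable $y$.

**Lemma 4.** *Let $X$ be non-rigid. Let $J$ be a nonempty set of passive variables in block $i$, disjoint from $\mathcal F$. Then there are $y_1\in J$ and an LND $D$ of $R_d$ such that $Dy_1\notin(J)$ and $D$ kills all other passive variables.*

*Proof.* Fix an admissible selection, and write $M_i=N^{e_i}$ by Lemma 2(c). Active variables have exponent one in $N$, and passive ones have exponent at least two.

Let $E$ be the trinomial algebra obtained from $R$ by replacing $N$ with a single variable $\tau$. Then $R=E[\text{block }i]/(N-\tau)$. The induced selection of $E$ is admissible. By Lemma 2(a), some LND $\partial$ of $E$ moves $\tau$ and kills all unselected variables.

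Inverting $\ker\partial\setminus\{0\}$ turns $E$ into a ring $K_0[z]$. There $\tau$ is a nonconstant polynomial. It is squarefree, because $\tau E$ is radical by Lemma 1(c).

Put $x=x_i$. Let $x'$ be a second active variable of block $i$ if $d=0$, and let $x'=S_1$ otherwise. Let $B$ be generated over $\ker\partial$ by those $S_j$ and those variables of block $i$ that are not in $J\cup\{x,x'\}$. Then $R_d\otimes_B\operatorname{Frac}B$ is an algebra as in Lemma 3, with $\{y_1,\dots,y_m\}=J$. Multiply the LND given there by a nonzero element of $B$ so that it preserves $R_d$. ∎

## 5. Proof of Theorem B

**Step 1: frozen variables are invariant.** This is the grading argument of [G, GS]. Let $d=0$, let $y$ be frozen, and let $x$ be the active variable of its block. Grade $R$ so that $\deg y>0>\deg x$ and all other variables have degree zero.

By the classification and Lemma 2(c), every nonzero $\mathbb T$-homogeneous LND moves $x$. It has positive degree, since otherwise $x$ would divide its image. Passing to a $\mathbb T$-homogeneous component, we see that every nonzero LND homogeneous for this grading has positive degree.

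So a locally finite derivation $D$ has no component of negative degree, which gives $y\mid Dy$. Thus $y\in\mathrm{ML}(R)$, and $\{y=0\}$ is $\mathrm{Aut}_{\rm alg}$-stable.

**Step 2: leaving a stratum.** *Let $P\in\Sigma_J$ be smooth, with $J\not\subset\mathcal F$. Then $\mathrm{SAut}(X_d)$ moves $P$ into some $\Sigma_{J'}$ with $J'\subsetneq J$.*

It suffices to find $t\in J$ and an LND $D$ such that $Dt$ is not identically zero on $\Sigma_J$. Indeed, after conjugating $D$ by Lemma 1(b), we have $Dt(P)\neq0$. A general point of the $\mathbb G_a$-orbit of $P$ then has the required property. There are three cases.

* *$J$ lies in block $i$ and contains an active variable $x_i$.* Take a basic $\delta$ moving $x_i$. The polynomial $\delta x_i$ does not involve block $i$ and is not in $(x_i)$. By Lemma 1(c), it is not in $(J)$.
* *$J$ lies in one block and consists of passive variables.* Then $J\cap\mathcal F=\varnothing$, and Lemma 4 applies.
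* *$P\in\mathcal N$.* By Lemma 1(a) we may assume $dM_l(P)\ne0$ for $l\ge2$. So $J$ contains exactly one variable $x_l$ of each such block, and its exponent is one. Choose any $x_0,x_1\in J$ in blocks $0$ and $1$. Then $\delta_{C,x_0}(x_1)=\Delta_{01}\prod_{l\ge2}M_l'$ is nonzero at $P$. Note that in this case all variables of $J$ are active.

**Step 3: the open stratum.** Let $P\in\Sigma_\varnothing$, and consider $\mu=(dM_0,\dots,dM_r)$ on $T_PX_d$. Each $W_C$ maps isomorphically onto the image of $\mu$. No coordinate vanishes identically on that image.

Suppose two admissible selections $C,C'$ differ only in $x_i\ne x_i'$. Subtracting vectors of $W_C$ and $W_{C'}$ with the same general image gives a nonzero vector of $\ker\mu$ supported on $x_i,x_i'$. By Lemma 2(b), such vectors span the part of $\ker\mu$ supported on active variables. With Lemma 2(a) and the $\partial/\partial S_j$, we obtain:

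$(*)$ The values at $P$ of the homogeneous LNDs span the space of tangent vectors killing the passive variables.

Adding the tangent space of $\mathbb TP$ gives all of $T_PX_d$. So every orbit of $\mathcal G=\mathbb T\cdot\mathrm{SAut}(X_d)$ that meets $\Sigma_\varnothing$ is open, and there is only one such orbit. By Steps 1 and 2, it is the set $\Omega$ of smooth points where no variable of $\mathcal F$ vanishes.

**Step 4: parts 1 and 2.** Let $\pi:X_d\to\mathbb A^{\mathcal F}$ be the projection. Its fibres over the torus are again trinomial varieties. So they are irreducible of codimension $|\mathcal F|$.

Combine $(*)$ with Lemma 4 for one-element sets $J$. This shows that the LNDs span $\ker d\pi$ at a general point. Since $\mathcal G$ permutes the $\mathrm{SAut}$-orbits in $\Omega$ transitively, all of them have codimension $|\mathcal F|$. Each is therefore open in its fibre. Irreducibility of the fibres gives part 2.

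It follows that $\mathrm{ML}(R_d)\subset k(\mathcal F)$. Being $\mathbb T$-stable, $\mathrm{ML}(R_d)$ is spanned by Laurent monomials in $\mathcal F$. By Lemma 1(c) their exponents are nonnegative. With Step 1, this gives $\mathrm{ML}(R_d)=k[\mathcal F]$. The same argument, using $(*)$ and the projection to all passive variables, gives the rest of part 1.

**Step 5: the remaining smooth orbits.** Let $d=0$ and $\varnothing\ne J\subset\mathcal F$. Let $Y_J$ be the set of smooth points where the vanishing frozen variables are exactly those of $J$. By Step 1, its connected components are $\mathrm{Aut}_{\rm alg}$-stable.

By the last case of Step 2, $Y_J$ misses $\mathcal N$. So if $Y_J\neq\varnothing$, then $J$ lies in one block, with active variable $x$, and
$$Y_J=\Sigma_J\cup\Sigma_{J\cup\{x\}}\cong\Sigma_{J\cup\{x\}}\times\mathbb A^1.$$
By Lemma 1(b), each component of $Y_J$ meets $\Sigma_J$ in one $\mathbb T$-orbit. Steps 1 and 2 move its other points into $\Sigma_J$. So each component is an orbit.

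**Step 6: singular orbits.** Here $d=0$, and $X$ may be rigid. Let $\Sigma_J$ consist of singular points. Then $J$ meets every block, and $\Sigma_J$ is irreducible, hence a $\mathbb T$-orbit. We show that every derivation $D$ of $R$ preserves $(J)$. Applied to $J$ and to all larger sets, this proves that $\Sigma_J$ is $\mathrm{Aut}_{\rm alg}$-stable.

Let $M_j^J$ be the part of $M_j$ in the variables of $J$. Grade $R$ by the quotient of $\mathbb Z^J$ that identifies the exponent vectors of all $M_j^J$. Variables outside $J$ get degree zero. Since the blocks are disjoint, the only monomials in $J$ of degree $\deg M_0^J$ are $M_0^J,\dots,M_r^J$.

Suppose $Dt\notin(J)$ for some $t\in J$, say in block $i$. Replace $D$ by its component of degree $-\deg t$; still $Dt\ne0$. Suppose $D$ moves another variable $t'$. Then $\deg(wt)=\deg t'$ for some monomial $w$ in $J$.

If $t'\notin J$, then $wtM_i^J$ is one of the $M_j^J$, which is absurd. If $t'\in J$ lies in block $j$, then $wtM_j^J/t'=M_i^J$. This forces $j\ne i$ and $M_j^J=t'$, so $dM_j\ne0$ on $\Sigma_J$.

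By Lemma 1(a), $D$ therefore kills at least two $M_j$ with $j\neq i$, and hence kills $M_i$. But $DM_i=Dt\cdot\partial M_i/\partial t\ne0$, a contradiction. ∎

## 6. Proof of Theorem C

### The case $\theta(X)\ge2$

At least three $m_i$ exceed one, so $\mathcal N$ is the singular locus, possibly empty. A $\mathbb G_a$-orbit through a point of $\Sigma_\varnothing$ thus avoids $\mathcal N$. Along it, the $M_i$ become nonzero, pairwise coprime polynomials in one variable.

Let $n$ and $n'$ be their largest and smallest degrees, and suppose $n>0$. All but at most one of them have degree $n$. The Wronskian of two of them is nonzero and, up to a scalar, independent of the pair. So its degree is at most $n+n'-1$. Every root of $M_i$ has multiplicity at least $m_i$, so this degree is also at least
$$\sum_i(1-1/m_i)\deg M_i\ \ge\ 2n-(n-n')=n+n'.$$
This contradiction shows that every LND kills all $M_i$. It then kills $R$, by factorial closedness. Hence $\mathrm{ML}(R_d)=R$.

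### Tools for the case $\theta(X)<2$

Call an open subset *big* if its complement has codimension at least two. We use the following results.

* A smooth quasi-affine variety of dimension at least two is flexible if and only if velocity vectors of $\mathbb G_a$-actions span all its tangent spaces. A big open subset of such a flexible variety is flexible [FKZ].
* If $Y$ is a flexible affine variety of dimension at least two and $f\in k[Y]$ is nonconstant, then the suspension $\{uv=f\}\subset Y\times\mathbb A^2$ is flexible [AKZ].
* If $Y_0$ is smooth and affine, every vector bundle on $Y_0\times\mathbb A^1$ is pulled back from $Y_0$ [L].

**Lemma 5.** *Let $Y$ be smooth, quasi-affine and flexible, with $\dim Y\ge2$. Then any torsor $E\to Y$ under a vector bundle is flexible.*

*Proof.* A nontrivial $\mathbb G_a$-action on $Y$ has a nonzero invariant $h$ such that $Y_h\cong Y_0\times\mathbb A^1$ equivariantly, with $Y_0$ affine. So at a general point $P$, the space $T_PY$ is spanned by the rulings of such cylinders containing $P$. By transitivity this holds at every $P$.

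Over such a cylinder, $E$ is a vector bundle pulled back from $Y_0$. After multiplying $h$ by an invariant that is nonzero at $P$, we have $E_h\cong Y_0\times\mathbb A^{1+n}$.

Embed the quasi-affine variety $E$ as an open subset of an affine variety $\bar E$ with $h\in k[\bar E]$ and $\bar E_h=E_h$. Multiply the translation fields of $\mathbb A^{1+n}$ by a high power of $h$. We get $\mathbb G_a$-actions on $\bar E$ that fix $\{h=0\}$ pointwise, and so preserve $E$. As the cylinder varies, they span the tangent space at every point over $P$. ∎

We also need Klein's classical invariant theory; see [LT]. Let $m_0,m_1,m_2\ge2$ be a *platonic triple*, meaning $\sum1/m_i>1$, and let $V=k^2$. There are squarefree, pairwise coprime forms $P_0,P_1,P_2$ on $V$ and a finite group $\Gamma\subset GL(V)$ with the following properties.

* The $P_i^{m_i}$ span a pencil, all of whose other members are squarefree.
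* $\Gamma$ acts on $P_i$ by a character $\chi_i$, and $(\chi_i):\Gamma\to\prod\mu_{m_i}$ is onto.
* The kernel $G$ of this map lies in $SL(V)$, and $k[V]^G=k[P_0,P_1,P_2]$.

Here $\Gamma$ is one of the reflection groups $G(2m,2,2)$, $G_7$, $G_{11}$, $G_{19}$. The group $G$ acts freely on $V\setminus0$.

Put $m_i=1$ for $i\ge3$. Rescale the forms and choose further members $P_3,\dots,P_r$ of the pencil so that the $P_i^{m_i}$ satisfy the same linear relations as the $M_i$. Then $Y=V/G$ is the trinomial surface with monomials $P_i^{m_i}$.

**Lemma 6.** *The variety $Y\times\mathbb A^3$ is flexible.*

*Proof.* Put $H_i=(-\partial P_i/\partial v_2,\ \partial P_i/\partial v_1)/\deg P_i$. This is a $G$-equivariant map $V\to V$ with $\det(v,H_i(v))=P_i(v)$. Define
$$v'=S_1H_1(v)+S_2H_2(v)+S_3v,\qquad \sigma=\det(v,v')=S_1P_1+S_2P_2.$$
For $v\ne0$ the linear map $S\mapsto v'$ is onto, because $P_1$ and $P_2$ are coprime.

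Thus $(v,S)\mapsto(v,v')$ makes the open set $\{\sigma\ne0\}\subset Y\times\mathbb A^3$ a torsor over $G\backslash GL_2$ under the kernel line bundle. That bundle is trivial, by taking determinants and using $G\subset SL_2$. The base is affine, so
$$\{\sigma\ne0\}\cong(G\backslash GL_2)\times\mathbb A^1.$$

Right multiplication by the two root subgroups of $SL_2$ gives LNDs on this set that kill $\sigma$. After multiplication by a power of $\sigma$, they extend to $Y\times\mathbb A^3$. On $\{\sigma=1\}$ they still generate the $SL_2$-action. Each orbit of that action projects onto $(V\setminus0)/G=Y^{\rm reg}$. Together with the translations of $\mathbb A^3$, this gives transitivity on the smooth locus. ∎

The next lemma lets us run the Euclidean algorithm on the exponents. It is in the spirit of Danielewski's fibre product trick. Write $X^\circ=X\setminus\mathcal N$.

**Lemma 7.** *Let $X$ be of Type 2, with a selection $(x_i)$ whose exponents are $(m_0,m_1,m_2,1,\dots,1)$ for a platonic triple. Obtain $X'$ by replacing one exponent $l>m_j$ in some $M_j$ by $l-m_j$. Then there are vector bundles $E\to X^\circ$ and $E'\to X'^\circ$, and a variety $Z$ that is a big open subset of both and maps onto $X^\circ$.*

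*Proof.* **A finite cover.** For each unselected variable $y$ of block $i$, introduce $\tilde y=y^{1/m_i}$. Let $\tilde A$ be the affine space with coordinates $\tilde y$, and let $\Pi$ be the finite diagonal group of the covering $\tilde y\mapsto y$.

Write the monomials of $X$ and $X'$ as $(x_i\eta_i)^{m_i}$ and $(x_i\eta_i')^{m_i}$, where $\eta_i,\eta_i'$ are monomials in the $\tilde y$. Then $\eta_i$ and $\eta_i'$ have the same zeros and the same $\Pi$-character $\psi_i$. Put
$$\hat X=\{(v,\tilde y,x):v\ne0,\ P_i(v)=x_i\eta_i\text{ for all }i\},$$
$$\hat\Gamma=\{(\gamma,\zeta)\in\Gamma\times\Pi:\chi_i(\gamma)=\psi_i(\zeta)\text{ for }i=0,1,2\}.$$
Define $\hat X'$ in the same way, using the $\eta_i'$. The group $\hat\Gamma$ is an extension of $\Pi$ by $G$. It acts on both varieties, fixing the $x_i$. Dividing first by $G$ and then by $\Pi$ gives $\hat X/\hat\Gamma=X^\circ$ and $\hat X'/\hat\Gamma=X'^\circ$.

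**Charts.** Let $\hat X_*$ be the set where all $\eta_i$ are nonzero. At any other point exactly one $\eta_i$ vanishes, and exactly one linear factor $\lambda$ of $P_i$ vanishes at $v$.

For each linear factor $\lambda$ of each $P_i$, let $\hat X_\lambda$ be the open set where $\eta_j\ne0$ for all $j\ne i$, and where $\eta_i\ne0$ or $(P_i/\lambda)(v)\ne0$. These sets cover $\hat X$, and any two of them meet exactly in $\hat X_*$.

Choose a linear form $\lambda^*$ independent of $\lambda$. The functions
$$u=\lambda^*(v),\qquad s=\frac{\lambda(v)}{\eta_i}=\frac{x_i}{(P_i/\lambda)(v)}$$
identify $\hat X_\lambda$ with
$$\{(\tilde y,u,s):\ \eta_j\ne0\text{ for }j\ne i,\ \ (u,s\eta_i)\ne(0,0)\}.$$

**The bundles.** Take the trivial bundles $\hat X_\lambda\times\mathbb A^2$ with fibre coordinates $(u',s')$. Over $\hat X_*$, identify each of them with $\hat X_*\times V$ by
$$\lambda^*(v')=u',\qquad\lambda(v')=s'\eta_i'.$$
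They glue to a vector bundle $\hat E\to\hat X$ with a regular map $v':\hat E\to V$. The rule $v'\mapsto\gamma v'$ makes $\hat E$ a $\hat\Gamma$-equivariant bundle, since $\Gamma$ permutes the factors of each $P_i$ up to scalars.

The set $\hat Z=\{v'\ne0\}$ is big in $\hat E$ and meets every fibre. The charts identify it with
$$\hat Z=\bigcup_\lambda\hat X_\lambda\times_{\tilde A}\hat X_\lambda'\ \subset\ \hat X\times_{\tilde A}\hat X'.$$
This description is symmetric. So $\hat Z$ is also a big open subset of an equivariant vector bundle $\hat E'\to\hat X'$.

**Descent.** By Kempf's lemma, an equivariant vector bundle descends to the quotient by a finite group if all stabilizers act trivially on the fibres. Suppose $(\gamma,\zeta)$ fixes a point of $\hat X$.

If the point lies in $\hat X_*$, then $\zeta=1$. So $\gamma\in G$ fixes $v\neq0$, and $\gamma=1$.

Otherwise $\eta_i=0$ and $v$ spans $\ker\lambda$ for some $\lambda\mid P_i$. Since $\gamma v=v$, we have $\lambda\circ\gamma=c\lambda$ and $\lambda^*\circ\gamma-\lambda^*\in k\lambda$. Divide the identity $P_i\circ\gamma=\chi_i(\gamma)P_i$ by $\lambda$ and evaluate at $v$. This gives $c=\chi_i(\gamma)=\psi_i(\zeta)$, where both characters are trivial for $i\ge3$. So $s'$ is fixed. The coordinate $u'$ changes by a multiple of $s'\eta_i'=0$, so it is fixed too.

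The same argument applies to $\hat E'$. Take $E$, $E'$ and $Z$ to be the quotients by $\hat\Gamma$. ∎

### The case $\theta(X)<2$

A product of a flexible variety with $\mathbb A^1$ is flexible, so it suffices to find one $d$ with $X_d$ flexible. We use induction on the sum of all exponents.

If $X$ is non-rigid, Theorem B applies. Otherwise, by [EGS] and $\theta(X)<2$, the variety $X$ has Type 2. After renumbering, its least exponents are $(m_0,m_1,m_2,1,\dots,1)$ for a platonic triple. In particular $X^{\rm reg}=X^\circ$.

Suppose first that all exponents within each block are equal. Then $M_i=N_i^{m_i}$, where $N_i$ is a product of distinct variables. So $X_3$ is obtained from $Y\times\mathbb A^3$ by imposing the equations $N_i=P_i$. This is an iterated suspension, so $X_3$ is flexible by Lemma 6 and [AKZ].

Otherwise, form $X'$ as in Lemma 7. Then $\theta(X')\le\theta(X)<2$, so by induction $X'\times\mathbb A^e$ is flexible for some $e$. By [FKZ], Lemma 5, and [FKZ] again, the varieties
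$$X'^\circ\times\mathbb A^e,\qquad E'\times\mathbb A^e,\qquad Z\times\mathbb A^e$$
are flexible.

Since $X^\circ$ is quasi-affine, there is a surjection of vector bundles $X^\circ\times\mathbb A^n\to E$. Let $W$ be the preimage of $Z$. It is a torsor over $Z$ under a vector bundle, so $W\times\mathbb A^e$ is flexible by Lemma 5.

Now $W\times\mathbb A^e$ is a big open subset of the normal affine variety $X_{n+e}$. Its $\mathbb G_a$-actions therefore extend to $X_{n+e}$, and it lies in a single $\mathrm{SAut}(X_{n+e})$-orbit. This orbit projects onto $X^{\rm reg}$ and is stable under the translations of $\mathbb A^{n+e}$. So it is the whole smooth locus. ∎
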